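# Optimal stability for the fractional Serrin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a positive solution of $(-\Delta)^s u=f(u)$ in a bounded $C^{1,\alpha}$ open set $\Omega$, vanishing outside $\Omega$. We prove that the distance of $\Omega$ from a ball is bounded linearly by the oscillation of the fractional normal derivative of $u$. The previous estimate, due to Dipierro, Poggesi, Thompson and Valdinoci, uses the Lipschitz seminorm raised to the power $1/(s+2)$. We also bound the asymmetry of $\Omega$ linearly by the $L^1$ deviation of the fractional normal derivative. For $n\ge2$ both exponents are optimal.

## 1. Introduction

Let $n\ge1$, $s\in(0,1)$ and
$$(-\Delta)^sv(x)=\mathrm{P.V.}\int_{\mathbb R^n}\big(v(x)-v(x+y)\big)k(y)\,dy,\qquad k(y)=c_{n,s}|y|^{-n-2s}.$$
We assume the following throughout.

**(H)** $\Omega\subset\mathbb R^n$ is a bounded open set, not necessarily connected, of class $C^{1,\alpha}$ for some $\alpha>0$. The function $f$ is locally Lipschitz and $f(0)\ge0$. The function $u\in H^s(\mathbb R^n)\cap L^\infty$, $u\not\equiv0$, is a weak solution of
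$$(-\Delta)^su=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega,\qquad u\ge0 .$$

Let $\delta(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$, let $\nu$ be the outer unit normal, and set
$$\psi=(u/\delta^s)|_{\partial\Omega}=-\partial^s_\nu u .$$
We write $\operatorname{osc}\psi=\max\psi-\min\psi$, and $[\psi]\in[0,\infty]$ for the Lipschitz seminorm of $\psi$ on $\partial\Omega$. Let $D$, $r_{\rm in}$ and $P$ be the diameter, inradius and perimeter of $\Omega$. Let $L$ be the Lipschitz constant of $f$ on $[0,\|u\|_\infty]$. Finally, let
$$\rho(\Omega)=\inf\{R-r:\ B_r(x)\subset\Omega\subset B_R(x)\text{ for some }x\in\Omega\}.$$

### Previous results

Fall and Jarohs [9] proved that $\Omega$ is a ball if $\psi$ is constant and $\Omega$ is $C^2$. As explained in [4, 7], their proof also needs $u/\delta^s\in C^1(\overline\Omega)$. Djitte and Minlend [7] treat convex $C^{1,1}$ sets and $f(u)=\lambda u^{p-1}$, $1\le p\le2$, without that hypothesis.

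Dipierro, Poggesi, Thompson and Valdinoci [4] proved that, if $\Omega$ is $C^2$ and $u/\delta^s\in C^1(\overline\Omega)$, then
$$\rho(\Omega)\le C\,[\psi]^{1/(s+2)}.\tag{1.1}$$
Their constant depends on $n,s,D,L$, the radius $r_\Omega$ of the uniform interior sphere condition, and a lower bound for $f(0)+\int u\,(1+|x|^{n+2s})^{-1}dx$. They remark that the analysis in [5] raises the exponent to $m/(1+m(s+1))$ for $C^m$ domains. This is always less than $1/(1+s)$. To my knowledge these are the best estimates available. The later note [6] refines the underlying barrier and maximum principle.

### New results

**Theorem 1.** Assume (H) and let $\Lambda\ge\max\{D/r_{\rm in},\,LD^{2s}\}$. There is $C=C(n,s,\Lambda)$ such that
$$\frac{\rho(\Omega)}{D}\le C\,\frac{P}{D^{n-1}}\,\frac{\operatorname{osc}\psi}{\max\psi}\qquad\text{and}\qquad \frac{\rho(\Omega)}{D}\le C\,\frac{D\,[\psi]}{\max\psi}.\tag{1.2}$$
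Moreover $\max\psi\ge C^{-1}\big(D^sf(0)+D^{-n-s}\|u\|_{L^1}\big)$. In particular, if $\psi$ is constant then $\Omega$ is a ball.

In the setting of [4] we have $r_{\rm in}\ge r_\Omega$. We also have $P\le n|\Omega|/r_\Omega$, because the map $(z,t)\mapsto z-t\nu(z)$ is injective for $0<t<r_\Omega$ and has Jacobian at least $(1-t/r_\Omega)^{n-1}$. Hence
$$\rho(\Omega)\le C\operatorname*{osc}_{\partial\Omega}\partial_\nu^su,$$
with $C$ depending only on the quantities that enter (1.1). Theorem 1 thus improves (1.1) in four ways.

- The exponent is $1$, which is optimal.
- The Lipschitz seminorm is replaced by the oscillation.
- The constants do not involve the interior sphere radius or any modulus of smoothness of $\partial\Omega$.
- The hypothesis $u/\delta^s\in C^1(\overline\Omega)$ is removed, and $C^2$ is weakened to $C^{1,\alpha}$.

If the constant may depend on the smoothness of $\partial\Omega$, an $L^1$ deficit already gives a linear estimate. By the *$C^{1,\alpha}$ character* of a set we mean the radius and the $C^{1,\alpha}$ bound in its local representations as an epigraph.

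**Theorem 2.** Assume (H) and $n\ge2$, and let $\bar\psi$ be the mean of $\psi$ on $\partial\Omega$. There is a ball $B$ such that
$$\frac{|\Omega\triangle B|}{|\Omega|}\le \frac CP\int_{\partial\Omega}\Big|\frac{\psi}{\bar\psi}-1\Big|\,d\mathcal H^{n-1}.$$
Here $C$ depends only on $n,s,\alpha,\Lambda$ and the $C^{1,\alpha}$ character of $D^{-1}\Omega$.

Optimality is shown in Section 6. We do not compute the dependence of the constants on $\Lambda$, and we do not claim uniformity as $s\to1$.

### Method

We do not use moving planes. In Section 3 we test the equation with the infinitesimal generator of a continuous Steiner symmetrization. This shows that $u$ is almost symmetric about its barycentre, with an error linear in an integral deficit. In Section 4 we compare $u$ with a reflected and dilated copy of itself to obtain Theorem 1. In Section 5 we obtain Theorem 2 from a trace estimate.

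Continuous Steiner symmetrization was developed by Brock [1] and applied to overdetermined problems in [2, 7]. Its strict effect on nonlocal energies, through the interaction of pairs of intervals, was studied in [3, 8]. The boundary term in Proposition 3 is of the same type as in the fractional Pohozaev identity [11].

## 2. Preliminaries

**Normalization.** The statements are invariant under translations, dilations and multiplication of $u$ by a positive constant, with $f$ changed accordingly. So we assume
$$D=1,\qquad \int u=1,\qquad\int x\,u(x)\,dx=0 .$$
Then $L\le\Lambda$ and $r_{\rm in}\ge1/\Lambda$. Unless stated otherwise, $c,C>0$ depend only on $n,s,\Lambda$. Constants $C_u$ may depend on $u$, $f$ and $\Omega$, and serve only to justify limits.

**Explicit functions.** We use three standard facts (see [10]).

- The function $(x_1)_+^s$ is $s$-harmonic in $\{x_1>0\}$.
- For some $\gamma=\gamma(n,s)>0$, the function $T_{r,a}(x)=\gamma(r^2-|x-a|^2)_+^s$ satisfies $(-\Delta)^sT_{r,a}=1$ in $B_r(a)$.
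- By the Kelvin transform, $\Phi(x)=|x|^{-n}(|x|^2-1)_+^s$ satisfies $(-\Delta)^s\Phi=\gamma^{-1}|x|^{-n-2s}$ for $|x|>1$.

**Regularity.** We may assume $\alpha<s$. By [12, Proposition 1.1 and Theorem 1.2],
$$\|u\|_{C^s(\mathbb R^n)}+\|u/\delta^s\|_{C^\alpha(\overline\Omega)}\le C_\Omega\big(\|f(u)\|_\infty+\|u\|_\infty\big),\tag{2.1}$$
where $C_\Omega$ depends on $n,s,\alpha$ and the $C^{1,\alpha}$ character of $\Omega$.

Fix $\beta$ with $\max\{1,2s\}<\beta<\min\{2,1+2s\}$. For $x\in\Omega$ put $U_x(y)=\delta(x)^{-s}u(x+\delta(x)y)$. Then $0\le U_x\le C_u(1+|y|)^s$, and $(-\Delta)^sU_x=\delta(x)^sf(\delta(x)^sU_x)$ in $B_1$. The interior Schauder estimates [10, Section 2] gain $2s$ derivatives in the Hölder scale. Since $f$ is Lipschitz on the range of $u$, iterating them gives $\|U_x\|_{C^{1,\beta-1}(\overline{B_{1/2}})}\le C_u$. So the equation holds pointwise, and for $|y|\le\delta(x)/2$,
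$$|\nabla u(x)|\le C_u\delta(x)^{s-1},\qquad |2u(x)-u(x+y)-u(x-y)|\le C_u\delta(x)^{s-\beta}|y|^\beta.\tag{2.2}$$
Also $u>0$ in $\Omega$, since at a zero we would have $(-\Delta)^su<0\le f(0)$.

As $x\to z\in\partial\Omega$, the $C^1$ regularity of $\partial\Omega$ gives $\delta(x+\delta(x)y)/\delta(x)\to(1-y\cdot\nu(z))_+$. Hence, by (2.1) and the bound on $U_x$,
$$U_x(y)\to\psi(z)\,(1-y\cdot\nu(z))_+^s\quad\text{locally uniformly and in }C^1(\overline{B_{1/2}}).\tag{2.3}$$
In particular, $\delta(x)^{1-s}\nabla u(x)\to-s\psi(z)\nu(z)$.

**The chord deficit.** Fix a unit vector $e$. The area formula says that
$$\int_{\partial\Omega}g\,|\nu\cdot e|\,d\mathcal H^{n-1}=\int_{e^\perp}\ \sum_{z\in\partial\Omega\cap(x'+\mathbb Re)}g(z)\,dx'.\tag{2.4}$$
(For $n=1$ the integral over $e^\perp$ is omitted.) Call a line $x'+\mathbb Re$ *good* if it meets $\partial\Omega$ only at points where $\nu\cdot e\ne0$. By (2.4), almost every line is good, and almost every $z\in\partial\Omega$ with $\nu(z)\cdot e\neq0$ lies on a good line.

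A good line meets $\Omega$ in finitely many *chords* $(a,b)$ with disjoint closures. Define
$$\Theta=\sup_{|e|=1}\int_{e^\perp}\sum_{\text{chords }(a,b)}|\psi(b)^2-\psi(a)^2|\,dx'.$$
By (2.4) and by Fubini's theorem, respectively,
$$\Theta\le\inf_{t\in\mathbb R}\int_{\partial\Omega}|\psi^2-t|\,d\mathcal H^{n-1},\qquad \Theta\le2|\Omega|\,[\psi]\max\psi.\tag{2.5}$$

## 3. Approximate symmetry of the solution

In this section $C$ depends only on $n$ and $s$. Fix a direction, say $e=e_1$, and write $x=(x_1,x')$.

For $h>0$, let $\mathcal I(x',h)$ be the family of components of $\{t:u(t,x')>h\}$. We regard each $I\in\mathcal I(x',h)$ also as a segment in $\mathbb R^n$, with left and right endpoints $a_I,b_I$. Let $m_I\in\mathbb R$ be the first coordinate of its midpoint. Define a measure $\mu$ on segments by
$$\int g(I)\,d\mu(I)=\int_{\mathbb R^{n-1}}\int_0^\infty\sum_{I\in\mathcal I(x',h)}g(I)\,dh\,dx'.$$
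The layer cake formula gives $\int\big(\int_Ig\,dx_1\big)d\mu=\int ug\,dx$ for bounded Borel $g$ on $\mathbb R^n$. In particular,
$$\int|I|\,d\mu=1,\qquad\int|I|\,m_I\,d\mu=0.\tag{3.1}$$

For a radial, locally Lipschitz kernel $K$ and two such segments $I,J$, lying over $x'$ and $y'$, put
$$F_K(I,J)=-\int_I\int_J\partial_1K(x-y)\,dy_1\,dx_1=-F_K(J,I).$$
Let $m=m_I-m_J$, and let $\chi$ be the convolution of the indicators of the centred intervals of lengths $|I|$ and $|J|$. Then
$$F_K(I,J)=\int_0^\infty\big(-\partial_1K\big)(t,x'-y')\,\big[\chi(t-m)-\chi(t+m)\big]\,dt.\tag{3.2}$$
Since $\chi$ is even and nonincreasing on $[0,\infty)$, the bracket is zero or has the sign of $m$. It vanishes when $|(t,x'-y')|>1$, because $D=1$. Therefore
$$(m_I-m_J)\,F_K(I,J)\ge0\quad\text{if $K$ is radially nonincreasing in }\overline{B_1}.\tag{3.3}$$

Let $k_\varepsilon=\min\{k,\,c_{n,s}\varepsilon^{-n-2s}\}$. This kernel is Lipschitz and integrable.

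**Proposition 3.** Let $\sigma:\mathbb R\to\mathbb R$ be bounded, continuous and nondecreasing. Then
$$\lim_{\varepsilon\to0}\iint\big(\sigma(m_I)-\sigma(m_J)\big)F_{k_\varepsilon}(I,J)\,d\mu(I)\,d\mu(J)\le C\|\sigma\|_\infty\Theta,$$
and the integrand is nonnegative.

*Proof.* The sign follows from (3.3). We may assume $\|\sigma\|_\infty=1$.

*Step 1: the test function.* If $x\in\Omega$ and $\partial_1u(x)\ne0$, then $x$ is an endpoint of exactly one segment $I(x)\in\mathcal I(x',u(x))$. Put
$$\phi(x)=\sigma(m_{I(x)})\,\partial_1u(x)$$
at such points, and $\phi=0$ elsewhere. The length of $I(x)$ is lower semicontinuous in $x$, so $\phi$ is Borel. By (2.2), $|\phi|\le C_u\delta^{s-1}\in L^1(\Omega)$.

For each $x'$, almost every $h>0$ is a regular value of $u(\cdot,x')$, by the one-dimensional Sard theorem. So the one-dimensional area formula gives, for bounded Borel $g$,
$$\int\phi\,g\,dx=\int\sigma(m_I)\big(g(a_I)-g(b_I)\big)\,d\mu(I).$$
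In particular $\int\phi\,u=\int\phi\,f(u)=0$. Set
$$E_\varepsilon(x)=\int\big(u(x)-u(x+y)\big)k_\varepsilon(y)\,dy-f(u(x)).$$
Then
$$\begin{aligned}\int_\Omega\phi E_\varepsilon&=-\int\phi\,(k_\varepsilon*u)=\int\sigma(m_I)\int_I(\partial_1k_\varepsilon*u)\,dx_1\,d\mu(I)\\&=-\frac12\iint\big(\sigma(m_I)-\sigma(m_J)\big)F_{k_\varepsilon}(I,J)\,d\mu\,d\mu .\end{aligned}\tag{3.4}$$
It remains to find the limit of the left side.

*Step 2: midpoints near the boundary.* Let $z\in\partial\Omega$ lie on a good line, and let $m(z)$ be the first coordinate of the midpoint of the chord ending at $z$. We claim that if $\psi(z)>0$, then $m_{I(x)}\to m(z)$ as $x\to z$ in $\Omega$.

Say the chord is $(a,b)\times\{z'\}$ and $z=(b,z')$, so that $\nu_1(z)>0$. By (2.3), $\partial_1u<0$ in $\Omega$ near $z$, so $x$ is the right endpoint of $I(x)$. Fix a small $\eta>0$ and let $x$ be close enough to $z$. Then $u(\cdot,x')>u(x)$ on $[b-\eta,x_1)$, by monotonicity. The same inequality holds on $[a+\eta,b-\eta]$, because $u$ is positive and continuous in $\Omega$ and $u(x)\to0$. On the other hand $u(a-\eta,x')=0$. So the left endpoint of $I(x)$ is within $\eta$ of $a$, which proves the claim.

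*Step 3: the boundary layer.* Let $\varepsilon\le1$. Since $u\in C^s(\mathbb R^n)$, we have $|E_\varepsilon|\le C_u\varepsilon^{-s}$. Where $\delta>2\varepsilon$, the equation and (2.2) give $|E_\varepsilon|\le C_u\delta^{s-\beta}\varepsilon^{\beta-2s}$, because $k-k_\varepsilon$ is supported in $\overline{B_\varepsilon}$. Hence
$$\varepsilon|\phi E_\varepsilon|\le C_u\min\big\{(\delta/\varepsilon)^{s-1},\ (\delta/\varepsilon)^{2s-\beta-1}\big\}.\tag{3.5}$$
The right side is an integrable function of $\delta/\varepsilon\in(0,\infty)$. Also $\phi E_\varepsilon\to0$ uniformly on compact subsets of $\Omega$.

Choose a smooth vector field $N$ with $\theta:=-N\cdot\nu>0$ on $\partial\Omega$. For small $t_0$, the map $(z,t)\mapsto z+tN(z)$ is a $C^1$ diffeomorphism of $\partial\Omega\times(0,t_0)$ onto an inner collar of $\partial\Omega$. Its Jacobian and the ratio $\delta(z+tN(z))/t$ both tend uniformly to $\theta(z)$ as $t\to0$.

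For fixed $z$ and $t>0$, put $x_\varepsilon=z+\varepsilon tN(z)$. By (2.3) and the growth bound on $U_x$,
$$\varepsilon^{1-s}\partial_1u(x_\varepsilon)\to-s\psi(z)\nu_1(z)(\theta t)^{s-1},\qquad \varepsilon^sE_\varepsilon(x_\varepsilon)\to\psi(z)\,G(\theta t),$$
where $G(t)=\int\big(t^s-(t+y_1)_+^s\big)k_1(y)\,dy$. Since $(x_1)_+^s$ is $s$-harmonic in $\{x_1>0\}$, we have $|G(t)|\le C\min\{1,t^{s-2}\}$. Thus
$$\kappa=-s\int_0^\infty t^{s-1}G(t)\,dt$$
is finite and depends only on $n$ and $s$.

By Step 2, for almost every $z$ and all $t>0$,
$$\varepsilon(\phi E_\varepsilon)(x_\varepsilon)\to-s\,\sigma(m(z))\,\psi(z)^2\nu_1(z)\,(\theta t)^{s-1}G(\theta t).$$
Where $\psi\nu_1=0$, the limit is $0$ simply because $\sigma$ is bounded. Dominated convergence, justified by (3.5), and then (2.4) give
$$\lim_{\varepsilon\to0}\int_\Omega\phi E_\varepsilon=\kappa\int_{\partial\Omega}\sigma(m)\,\psi^2\nu_1\,d\mathcal H^{n-1}=\kappa\int_{e_1^\perp}\sum_{\text{chords }(a,b)}\sigma(m(b))\big(\psi(b)^2-\psi(a)^2\big)\,dx'.$$
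The absolute value of this is at most $|\kappa|\Theta$. Together with (3.4), this proves the proposition. ∎

For an open half-space $H$, let $Q_H$ denote the reflection in $\partial H$.

**Corollary 4.** For every direction,
$$\int|I|\,|m_I|\,d\mu\le C\Theta.\tag{3.6}$$
For every open half-space $H$ with $0\notin H$,
$$\int_H\operatorname{dist}(x,\partial H)\,\big(u-u\circ Q_H\big)_+\,dx\le C\Theta.\tag{3.7}$$
For every reflection $Q$ in a hyperplane through $0$ and every Lipschitz function $\zeta$,
$$\Big|\int(u\circ Q-u)\,\zeta\,dx\Big|\le C\operatorname{Lip}(\zeta)\,\Theta.\tag{3.8}$$

*Proof.* Let $c_*=(n+2s)c_{n,s}$. The kernel $k_\varepsilon(y)+\frac{c_*}2\max\{|y|,\varepsilon\}^2$ is radially nonincreasing in $\overline{B_1}$. By (3.3),
$$\big(\sigma(m_I)-\sigma(m_J)\big)F_{k_\varepsilon}(I,J)\ge c_*\big(\sigma(m_I)-\sigma(m_J)\big)\int_I\int_J(x_1-y_1)\mathbf 1_{\{|x-y|>\varepsilon\}}\,dy_1\,dx_1.$$
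The last double integral differs from $|I||J|(m_I-m_J)$ by at most $\varepsilon|I||J|$. So Proposition 3 and (3.1) give
$$2c_*\int|I|\,m_I\,\sigma(m_I)\,d\mu\le C\|\sigma\|_\infty\Theta.$$
Letting $\sigma$ tend to the sign function proves (3.6).

For (3.7), we may take $H=\{x_1>\lambda\}$ with $\lambda\ge0$. Suppose $x\in H$ and $u(Q_Hx)\le h<u(x)$. Then $x\in I\setminus Q_HI$ for some $I\in\mathcal I(x',h)$. So the left side of (3.7) is at most
$$\int\Big(\int_{(I\setminus Q_HI)\cap H}(x_1-\lambda)\,dx_1\Big)d\mu(I).$$
If $m_I\le\lambda$, the inner domain is empty. If $m_I>\lambda$, then $Q_HI\cap H\subset I$, and the inner integral equals $\int_I(x_1-\lambda)\,dx_1=|I|(m_I-\lambda)\le|I||m_I|$. Thus (3.6) implies (3.7).

Finally, let $Q=Q_H$ with $0\in\partial H$. Then $\int(u\circ Q-u)\zeta=\int_H(u\circ Q-u)(\zeta-\zeta\circ Q)$, and $|\zeta-\zeta\circ Q|\le2\operatorname{Lip}(\zeta)\operatorname{dist}(\cdot,\partial H)$. Applying (3.7) to $H$ and to the opposite half-space gives (3.8). ∎

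## 4. Proof of Theorem 1

Put
$$\rho_i=\delta(0)\ge0,\qquad\rho_e=\max_{\overline\Omega}|x|,\qquad d=\rho_e-\rho_i.$$
Since $0$ lies in the convex hull of $\overline\Omega$, we have $\frac12\le\rho_e\le1$. We also have $\rho(\Omega)\le2d$. This is clear if $0\in\Omega$, and otherwise $d\ge\frac12$ while $\rho(\Omega)\le1$.

Fix $p\in\partial\Omega$ with $|p|=\rho_e$, and $q\notin\Omega$ with $|q|=\rho_i$. Let $\omega=p/|p|=\nu(p)$.

### 4.1 Basic estimates

The first lemma is a version of [5, Lemma 3.2], with the same touching argument.

**Lemma 5.** Let $r\le1$, and let $W\ge0$ be bounded and continuous on $\mathbb R^n$. Suppose that at each point of $B_r(a)$ the principal value $(-\Delta)^sW$ exists in $(-\infty,+\infty]$ and $(-\Delta)^sW+\Lambda W\ge0$. Then
$$W\ge c\,\mathcal T\,T_{r,a},\qquad\text{where }\ \mathcal T=\int\frac{W(y)\,dy}{(r+|y-a|)^{n+2s}}.$$
In particular, for $z\in\partial B_r(a)$,
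$$\liminf_{t\downarrow0}t^{-s}\,W\Big(z+t\,\frac{a-z}r\Big)\ge c\,r^s\,\mathcal T.$$

*Proof.* If $W$ vanishes at a point of $B_r(a)$, the differential inequality at that point forces $W\equiv0$. Otherwise, for $r'<r$, the ratio $W/T_{r',a}$ attains its infimum $\tau$ over $B_{r'}(a)$ at some $x_0\in B_{r'}(a)$. The function $Z=W-\tau T_{r',a}\ge0$ vanishes at $x_0$. Since $|x_0-y|\le r+|y-a|$,
$$\tau(1+\Lambda\gamma)\ge-(-\Delta)^sZ(x_0)=\int Z(y)k(x_0-y)\,dy\ge c_{n,s}\mathcal T-C\tau.$$
So $\tau\ge c\mathcal T$. Now let $r'\uparrow r$. ∎

Since $f(u)+\Lambda u\ge f(0)\ge0$, the lemma applies to $u$ in $B_{\delta(a)}(a)$. It gives
$$\max\psi\ge c\,\delta(a)^s\int\frac{u(y)\,dy}{(\delta(a)+|y-a|)^{n+2s}}\qquad\text{for all }a\in\Omega.\tag{4.1}$$

Fix $\varepsilon_0=\varepsilon_0(n,s,\Lambda)$ such that $\zeta_0=k_{\varepsilon_0}$ has integral $\Lambda+1$. Since $\zeta_0\le k$, at a global maximum point $x_0$ of a bounded function $v$ we have
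$$(-\Delta)^sv(x_0)\ge(\Lambda+1)v(x_0)-(\zeta_0*v)(x_0).\tag{4.2}$$

**Lemma 6.** We have $f(0)+\|u\|_\infty+\|f(u)\|_\infty\le C$ and $u(x)\le C_0|x-p|^s$, with $C_0=C_0(n,s,\Lambda)$. Moreover $\min\psi\le C$ and $\max\psi\ge c$.

*Proof.* Test the equation with a translate $\xi\in C_c^\infty(\Omega)$ of a fixed nonnegative function with integral $1$ supported in $B_{1/\Lambda}$. This gives
$$f(0)-\Lambda\|\xi\|_\infty\le\int f(u)\,\xi=\int u\,(-\Delta)^s\xi\le C.$$
At a maximum point of $u$, (4.2) gives $(\Lambda+1)\max u-\|\zeta_0\|_\infty\le f(0)+\Lambda\max u$. So $u$ and $|f(u)|$ are bounded by $C$.

By the comparison principle, $u\le CT_{\rho_e,0}\le C_0|x-p|^s$. Hence $\psi(p)\le C_0$. Finally, (4.1) with $\delta(a)=r_{\rm in}$ gives $\max\psi\ge c$. ∎

Thus $\max\psi\ge c(1+f(0))$. After undoing the normalization, this is the lower bound stated in Theorem 1.

Note that $\rho(\Omega)\le1$, that $P\ge c$ by (2.4), and that $\operatorname{osc}\psi\le[\psi]$. So (1.2) is trivial if $\operatorname{osc}\psi>\frac12\max\psi$. **For the rest of this section we assume $\operatorname{osc}\psi\le\frac12\max\psi$.** By Lemma 6,
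$$c_0\le\psi\le C\quad\text{on }\partial\Omega,\qquad c_0=c_0(n,s,\Lambda)>0.\tag{4.3}$$

**Lemma 7 (nondegeneracy).** For $0<r\le1$ we have $\int_{B_r(p)}u\ge c\,r^{n+s}$.

*Proof.* Let $U(y)=r^{-s}u(p+ry)$. Then $U\le C_0|y|^s$. In $\{U>0\}$ we have $y\cdot\omega<0$ and $(-\Delta)^sU\le Cr^s$.

Fix a smooth $\xi\ge0$ that vanishes in $B_1$ and equals $C_0|y|^s$ outside $B_2$. For $M\ge1$ put
$$g(y)=\tfrac{c_0}2\,\Phi(y-\omega)+M^s\xi(y/M).$$
Then $U\le g$ outside $B_{2M}$. As $t\downarrow0$,
$$t^{-s}(U-g)(-t\omega)\to\psi(p)-2^{s-1}c_0>0.$$
So $U-g$ has a positive global maximum at some $y_0\in B_{2M}$. There $U(y_0)>0$, and hence $|y_0-\omega|^2>1+|y_0|^2$.

If $|y_0|\le1$, then $1<|y_0-\omega|\le2$, and
$$0\le(-\Delta)^s(U-g)(y_0)\le Cr^s-c+CM^{-s}.$$
Fix $M$ large and $r_1$ small, depending only on $n,s,\Lambda$, so that this is impossible for $r\le r_1$.

For such $r$ we therefore have $\sqrt2\le|y_0-\omega|\le3M$. Hence $U(y_0)\ge g(y_0)\ge c$, and $|D^2g|\le C$ in $B_{1/4}(y_0)$. By maximality,
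$$2U(y_0)-U(y_0+y)-U(y_0-y)\ge-C|y|^2\qquad\text{for }|y|<\tfrac14.$$
For $\tau<\frac14$, split the integral defining $(-\Delta)^sU(y_0)$ at $|y|=\tau$ and $|y|=1$. Using the growth bound on $U$ in the outer part, we get
$$C\ge(-\Delta)^sU(y_0)\ge c\,\tau^{-2s}-C-C\tau^{-n-2s}\int_{B_{3M}}U.$$
Choosing $\tau$ to be a small constant gives $\int_{B_{3M}}U\ge c$. This proves the lemma for radii up to $3Mr_1$. Larger radii follow by monotonicity. ∎

**Lemma 8 (a rough estimate).** We have $d^{\,n+1+s}\le C\Theta$.

*Proof.* Assume $d>0$. Put $r=r_{\rm in}d/4$ and let $0<\tau\le r/2$. The point $q$ and the centre of a largest inscribed ball both lie in $\overline{B_{\rho_e-4r}}$. On the segment joining them there is a point $b$ with $\delta(b)=\tau$. By (4.1) and (4.3),
$$\int_{B_\tau(b)}u\le C\tau^{n+s}.$$

By Fubini's theorem, $\int_{B_{2r}(p)}\big(\int_{B_\tau(x)}u\big)dx\ge|B_\tau|\int_{B_r(p)}u$. So Lemma 7 provides $x_0\in B_{2r}(p)$ with
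$$\int_{B_\tau(x_0)}u\ge c\,\tau^nr^s.$$

Let $H$ be the set of points closer to $x_0$ than to $b$. Since $|x_0|\ge|b|+2r$, we have $0\notin H$, and $B_\tau(x_0)$ lies in $H$ at distance at least $r/2$ from $\partial H$. The reflection $Q_H$ maps $B_\tau(x_0)$ onto $B_\tau(b)$. Hence (3.7) gives
$$\tfrac r2\big(c\,\tau^nr^s-C\tau^{n+s}\big)\le C\Theta.$$
Take $\tau$ to be a small constant multiple of $r$. ∎

### 4.2 The linear estimate

**Proposition 9.** We have $d\le C(\operatorname{osc}\psi+\Theta)$.

*Proof.* Let $r\in(0,\frac1{16}]$ be a constant that will be fixed at the end, depending only on $n,s,\Lambda$. If $d>r/16$, then Lemma 8 bounds $\Theta$ from below and we are done. So assume $d\le r/16$. All constants below are independent of $r$.

Now $\rho_i\ge\frac14$, $q\in\partial\Omega$ and $\nu(q)=q/|q|$. Put
$$\lambda=\rho_e/\rho_i,\qquad\ell=\lambda-1,\qquad\text{so that }\ d\le\ell\le r/4.$$
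Let $Q$ be the identity or a reflection in a hyperplane through $0$, chosen so that $Q\omega=q/|q|$. Define
$$\tilde u(x)=u(Qx/\lambda),\qquad w=\tilde u-u.$$
Then $(-\Delta)^s\tilde u=\lambda^{-2s}f(\tilde u)$ in $B_{\rho_e}\supset\Omega$, and $w\ge0$ outside $\Omega$. Moreover
$$\lim_{t\downarrow0}t^{-s}w(p-t\omega)=\lambda^{-s}\psi(q)-\psi(p)\le\operatorname{osc}\psi.\tag{4.4}$$
A change of variables and (3.8) give, for Lipschitz $\zeta$,
$$\Big|\int w\,\zeta-\int u(y)\big[\lambda^n\zeta(\lambda y)-\zeta(y)\big]dy\Big|\le C\operatorname{Lip}(\zeta)\,\Theta.\tag{4.5}$$

*Step 1: $w$ is almost a nonnegative supersolution.* We claim that
$$(-\Delta)^sw\ge-\Lambda|w|-C\ell\quad\text{in }B_{\rho_e}.\tag{4.6}$$
In $\Omega$ this follows from the two equations and Lemma 6. At $x\in B_{\rho_e}\setminus\Omega$ we have $u(x)=0$, so $(-\Delta)^su(x)\in[-\infty,0]$. There $(-\Delta)^sw\ge\lambda^{-2s}f(\tilde u)\ge-\Lambda\tilde u=-\Lambda|w|$.

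Suppose $-w$ has a positive maximum $M$, attained at $x_0$. Then $x_0\in\Omega$, and (4.2) and (4.6) give
$$(\Lambda+1)M+(\zeta_0*w)(x_0)\le\Lambda M+C\ell.$$
By (4.5), $|(\zeta_0*w)(x_0)|\le C(\ell+\Theta)$. So in all cases $w\ge-C(\ell+\Theta)$. Inserting this in (4.6), we find
$$(-\Delta)^sw+\Lambda w\ge-A\quad\text{in }B_{\rho_e},\qquad\text{where }A=C(\ell+\Theta).$$

Put $W=w+A\,T_{\rho_e,0}$. Then $(-\Delta)^sW+\Lambda W\ge0$ in $B_{\rho_e}$, and $W\ge0$ outside this ball. A negative minimum is therefore impossible, so $W\ge0$ everywhere. Apply Lemma 5 in $B_r(p-r\omega)\subset B_{\rho_e}$ and use (4.4):
$$c\,r^{-n-s}\int_{B_{3r}(p)}W\le\operatorname{osc}\psi+C(\ell+\Theta).\tag{4.7}$$

*Step 2: the dilation creates mass near $p$.* Let $p_r=p+r\omega$ and $\zeta(y)=(4r^2-|y-p_r|^2)_+$. Then $\zeta\le4r^2$, $\operatorname{Lip}(\zeta)\le4r$, and
$$B_r(p)\subset\{\zeta>0\}\subset B_{3r}(p).$$
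If $|y|\le\rho_e$ and $\zeta(y)>0$, then
$$\begin{aligned}|y-p_r|^2-|\lambda y-p_r|^2&=\ell\big(|p_r|^2-\lambda|y|^2-|y-p_r|^2\big)\\&\ge\ell\big(2\rho_er-3r^2-\ell\rho_e^2\big)\ge\tfrac12\ell r.\end{aligned}$$
So on $\Omega$ we have $\lambda^n\zeta(\lambda y)-\zeta(y)\ge\frac12\ell r\,\mathbf 1_{B_r(p)}(y)$. By (4.5) and Lemma 7,
$$4r^2\int_{B_{3r}(p)}W\ge\int W\zeta\ge\int w\,\zeta\ge c\,\ell\,r^{n+s+1}-Cr\Theta.$$

Combining this with (4.7), we obtain constants $c_1,C_1$, independent of $r$, such that
$$\frac{c_1}r\,\ell\le\operatorname{osc}\psi+C_1\ell+C_1r^{-n-s-1}\Theta.$$
Fix $r=\min\{\frac1{16},\frac{c_1}{C_1+1}\}$. Then $d\le\ell\le\operatorname{osc}\psi+C\Theta$. ∎

By (2.5) and (4.3), $\Theta\le CP\operatorname{osc}\psi$ and $\Theta\le C[\psi]$. Recall that $\rho(\Omega)\le2d$, $P\ge c$, $\operatorname{osc}\psi\le[\psi]$ and $\max\psi\le C$. So Proposition 9 gives both inequalities in (1.2). This proves Theorem 1. ∎

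## 5. Proof of Theorem 2

Constants may now depend also on $\alpha$ and the $C^{1,\alpha}$ character of $\Omega$. In particular $P\le C$. By (2.1) and Lemma 6, $\|u/\delta^s\|_{C^\alpha(\overline\Omega)}\le C$.

Put $\eta=\int_{\partial\Omega}|\psi-\bar\psi|\,d\mathcal H^{n-1}$. Since $P\bar\psi\le C$ and $|\Omega|\ge c$, it suffices to find a ball with $|\Omega\triangle B|\le C\eta$. We may assume that $\eta$ is smaller than any given constant. By (2.5), $\Theta\le C\eta$.

*Step 1: the geometry for small $\eta$.* Interpolation with the $C^\alpha$ bound gives $\operatorname{osc}\psi\le C\eta^{\alpha/(n-1+\alpha)}$. Since $\max\psi\ge c$, the bounds (4.3) hold. By Proposition 9, $d$ is as small as we wish. In particular, we may assume $\rho_i\ge0.999\rho_e$.

We also have $u\ge c\,\delta^s$. Near $\partial\Omega$ this follows from (4.3) and the $C^\alpha$ bound. Elsewhere it follows from Lemma 5, which gives $u\ge c\,\delta^{2s}$.

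We claim that $|\nu(z)-z/|z||\le\frac1{20}$ on $\partial\Omega$. Otherwise, let $v$ be the unit vector in the direction of $z/|z|-\nu(z)$. It satisfies $v\cdot\nu(z)\le-\frac1{40}$ and $v\cdot z/|z|\ge\frac1{40}$. By the first inequality, $z+t_1v\in\Omega$ for a constant $t_1>0$ depending only on $\alpha$ and the $C^{1,\alpha}$ character. The second then gives $d\ge t_1/40$, which is false for small $\eta$.

It follows that $\Omega=\{t\xi:\ \xi\in\mathbb S^{n-1},\ 0\le t<R(\xi)\}$ for some positive function $R$.

Fix a direction, say $e=e_1$. A boundary point $z$ with $|z'|\le0.99\rho_e$ has $|z_1|\ge\rho_e/10$, and so $\nu_1(z)\operatorname{sgn}z_1\ge\frac1{20}$. Hence, over the disc $\{|x'|<0.99\rho_e\}$, the set $\Omega$ is given by $a(x')<x_1<b(x')$. Here $a\le-\frac1{20}$ and $b\ge\frac1{20}$ are $20$-Lipschitz functions.

Let $|x'|\le0.98\rho_e$ and let $h$ be small. Let $I(x',h)$ be the member of $\mathcal I(x',h)$ containing $x_1=0$. Since $u\ge c\,\delta^s$, its endpoints are within $Ch^{1/s}$ of $a(x')$ and $b(x')$.

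*Step 2: a trace estimate for the midpoints.* Let $j_0$ be a large constant. Let $\Sigma\subset\mathbb R^{n-1}$ be the union of the dyadic cubes of side $2^{-j_0}$ that meet $\{|x'|\le0.97\rho_e\}$. Put $m_0=(a+b)/2$. We claim that
$$\int_\Sigma|m_0|\,dx'\le C\Theta.\tag{5.1}$$

We use the truncation argument familiar from elliptic equations with $L^1$ data. Fix $M>0$ and let $\sigma(t)=\max\{-M,\min\{t,M\}\}$. For a dyadic cube $S\subset\Sigma$ of side $2^{-j}$, $j\ge j_0$, put
$$\widehat S=\{I(x',h):\ x'\in S,\ 0<h<2^{-js}\},\qquad\text{so that }\ \mu(\widehat S)=2^{-j(n-1+s)}.$$
Let $v_S$ be the $\mu$-average of $\sigma(m_I)$ over $\widehat S$. Let $v_j=\sum_Sv_S\mathbf 1_S$, where the sum runs over the cubes of side $2^{-j}$ in $\Sigma$.

Let $I,J\in\widehat S$ lie over $x'$ and $y'$, and put $m=m_I-m_J$. By Step 1, there is a constant $A$, independent of $j_0$, such that $\tau=A2^{-j}$ satisfies
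$$|x'-y'|\le\tau,\qquad |m|+\tfrac12\big||I|-|J|\big|\le\tau.$$
If $j_0$ is large, then also $|I|,|J|\ge\frac1{20}\ge3\tau$. The function $\chi$ in (3.2) has slope $-1$ between $\frac12||I|-|J||$ and $\frac12(|I|+|J|)$. So the bracket in (3.2) equals $2m$ for $\tau\le t\le2\tau$. For $\varepsilon<\tau$ this gives $|F_{k_\varepsilon}(I,J)|\ge c\,\tau^{-n-2s}|m|$. Since $\sigma$ is nondecreasing and $1$-Lipschitz,
$$\big(\sigma(m_I)-\sigma(m_J)\big)F_{k_\varepsilon}(I,J)\ge c\,2^{j(n+2s)}\big(\sigma(m_I)-\sigma(m_J)\big)^2.$$

For fixed $j$, integrate this over the disjoint sets $\widehat S\times\widehat{S'}$, where $S$ has side $2^{-j}$ and $S'$ is a dyadic child of $S$. Proposition 3 and Jensen's inequality give
$$2^{-j(n-2)}\sum_{S,S'}|v_S-v_{S'}|^2\le CM\Theta,\qquad\text{that is,}\qquad\|v_{j+1}-v_j\|_{L^2}^2\le C2^{-j}M\Theta.$$
Let $2^*=2n/(n-1)$. The function $v_{j+1}-v_j$ is constant on cubes of side $2^{-j-1}$, so
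$$\|v_{j+1}-v_j\|_{L^{2^*}}\le C2^{j\frac{n-1}{2n}}\|v_{j+1}-v_j\|_{L^2}\le C2^{-\frac j{2n}}(M\Theta)^{1/2}.$$

Since $\sigma(t)^2\le M|t|$, estimate (3.6) gives $|v_{j_0}|^2\le CM\Theta$. By Step 1, $v_j\to\sigma(m_0)$ uniformly on $\Sigma$. Summing over $j$, we obtain $\|\sigma(m_0)\|_{L^{2^*}(\Sigma)}^2\le CM\Theta$. By Chebyshev's inequality,
$$|\{x'\in\Sigma:|m_0|\ge M\}|\le(C\Theta/M)^{n/(n-1)}\qquad\text{for all }M>0.$$
Integrate this over $M>\Theta$, and use the trivial bound $|\Sigma|$ for $M\le\Theta$. This proves (5.1).

*Step 3: averaging over directions.* Let $Q_e$ be the reflection in $e^\perp$. The part of $\Omega\triangle Q_e\Omega$ lying over $\Sigma$ has volume $4\int_\Sigma|m_0|$. A point $x\in B_{\rho_e}$ with $x\cdot e\ge|x|/4$ has $|x'|\le0.97\rho_e$. So, with $V=R^n/n$, polar coordinates and (5.1) give
$$\int_{\{\xi\in\mathbb S^{n-1}:\ \xi\cdot e\ge1/4\}}|V(\xi)-V(Q_e\xi)|\,d\xi\le C\Theta\qquad\text{for every unit vector }e.$$

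For fixed $\xi$, the map $e\mapsto Q_e\xi=\xi-2(\xi\cdot e)e$ is $4$-Lipschitz. It sends $\{e:\xi\cdot e\ge\frac14\}$ onto $\{\xi':|\xi-\xi'|\ge\frac12\}$. Integrating in $e$ therefore gives
$$\iint_{|\xi-\xi'|\ge1/2}|V(\xi)-V(\xi')|\,d\xi\,d\xi'\le C\Theta.$$

For any $\xi,\xi'$, the points $\xi''\in\mathbb S^{n-1}$ at distance at least $\frac12$ from both form a set of measure at least $c$. Averaging the triangle inequality over such $\xi''$ removes the restriction $|\xi-\xi'|\ge\frac12$. Hence, for some $\xi'$,
$$|\Omega\triangle B_{R(\xi')}|=\int_{\mathbb S^{n-1}}|V(\xi)-V(\xi')|\,d\xi\le C\Theta\le C\eta.\qquad∎$$

## 6. Optimality

Let $n\ge2$. We use ellipsoids, as [5] does for the parallel surface problem. For small $t>0$ put
$$u_t(x)=\Big(1-\frac{x_1^2}{(1+t)^2}-|x'|^2\Big)_+^s,\qquad\Omega_t=\{u_t>0\}.$$
On each line meeting $\Omega_t$, the function $u_t$ is a one-dimensional $T_{r,a}$ multiplied by a factor that depends only on the direction of the line. Writing $(-\Delta)^s$ in polar coordinates shows that $(-\Delta)^su_t$ is a positive constant in $\Omega_t$. So (H) holds with $L=0$, and the constants in Theorems 1 and 2 stay bounded as $t\to0$.

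On $\partial\Omega_t$ we have
$$\psi=2^s(1-b_tx_1^2)^{s/2},\qquad b_t=(1+t)^{-2}-(1+t)^{-4}=O(t).$$
Hence $\operatorname{osc}\psi$, $[\psi]$ and $\|\psi-\bar\psi\|_{L^1}$ are all $O(t)$.

On the other hand, $\rho(\Omega_t)=t$. Also $\inf_B|\Omega_t\triangle B|\ge ct$. Indeed, the radial function of $\Omega_t$ is $1+t\xi_1^2+O(t^2)$, whereas that of any ball within $O(t)$ of $B_1$ is affine in $\xi$ up to $O(t^2)$.

So the exponent $1$ cannot be increased in either inequality of Theorem 1, nor in Theorem 2.
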